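\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{problem}{Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand*{\n}{\mathbf{n}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\cP}{\mathcal{P}}
\newcommand*{\cN}{\mathcal{N}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\floor}[1]{\lfloor #1\rfloor}

\title{Primitive sets that are dense at prescribed scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Erd\H{o}s asked for which sequences $n_1<n_2<\dotsb$ some primitive set contains a positive proportion of the integers up to $2^{n_i}$ for every $i$. We give an explicit necessary and sufficient condition when the gaps $n_{i+1}-n_i$ are nondecreasing, and we find the best possible proportion.
\end{abstract}

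\section*{Introduction}
A set $A$ of positive integers is \emph{primitive} if no element of $A$ divides another. We write $A(N)$ for the number of elements of $A$ not exceeding $N$. For instance, the integers in $(N/2,N]$ form a primitive set. Distinct elements of a primitive set have distinct odd parts, so $A(N)\leq (N+1)/2$ always.

Besicovitch \cite{besicovitch} showed that the upper density of a primitive set can be arbitrarily close to $1/2$. However, a primitive set can be dense only rarely. Behrend \cite{behrend} proved that $\sum_{a\in A,\,a\leq N}1/a\ll \log N/\sqrt{\log\log N}$, and Erd\H{o}s, S\'ark\"ozy and Szemer\'edi \cite{ess} improved this to a little-$o$ bound for each fixed $A$. Erd\H{o}s \cite{erdos} proved that $\sum_{a\in A}1/(a\log a)$ converges unless $A=\{1\}$. For smoothly growing counting functions the last condition is close to sufficient, as was shown by Ahlswede, Khachatrian and S\'ark\"ozy \cite{aks} and by Martin and Pomerance \cite{mp}.

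The question of how a primitive set can grow goes back to Erd\H{o}s, S\'ark\"ozy and Szemer\'edi. The part of it that concerns Besicovitch's phenomenon is the following problem of Erd\H{o}s (see \cite[Problem 892]{bloom}).
\begin{problem}
For which sequences $\n=(n_1<n_2<\dotsb)$ of positive integers is there a primitive set $A$ with $A(2^{n_i})\gg 2^{n_i}$ for every $i$?
\end{problem}
By the theorem of Erd\H{o}s, it is necessary that $\sum 1/n_i<\infty$. In the other direction, estimates for the number of integers with a divisor in $(N/2,N]$, whose order was found by Ford \cite{ford}, make Besicovitch's construction work when, for example, $n_{i+1}\geq 2n_i$.

Let $d_i=n_{i+1}-n_i$. Call $\n$ \emph{regular} if its gaps are nondecreasing up to a constant factor, that is, if $d_j=O(d_i)$ for $j\leq i$. In this paper we solve the problem for all regular sequences. Moreover, we determine
\begin{equation*}
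\delta(\n)=\sup_{A\text{ primitive}}\ \liminf_{i\to\infty}\frac{A(2^{n_i})}{2^{n_i}}.
\end{equation*}
For $n_i\geq 16$ and for integers $k\geq 1$ put
\begin{equation*}
u_i=\log n_i,\qquad t_i=\frac{2\log d_i}{\sqrt{u_i}\,\log u_i},\qquad
\tau_k=\min\{t_i : e^k\leq u_i<e^{k+1}\},
\end{equation*}
where $\min\emptyset=\infty$. Consider the series
\begin{equation}\label{series}
\sum_{k\geq 1}\exp\bigl(-(\tau_k+C)^2/2\bigr).
\end{equation}
If it converges for one real $C$, then $\tau_k\to\infty$, and it converges for every larger $C$. Let $\kappa\in[-\infty,\infty]$ be the infimum of the $C$ for which it converges. Denote by $\Phi$ the standard normal distribution function.
\begin{theorem}\label{mainthm}
If $\n$ is regular, then
\begin{equation*}
\delta(\n)=\tfrac12\Phi(-\kappa),
\end{equation*}
and a primitive set with $A(2^{n_i})\gg 2^{n_i}$ for every $i$ exists if and only if \eqref{series} converges for some $C$. The inequality $\delta(\n)\geq\frac12\Phi(-\kappa)$ and the sufficiency of the condition hold for every sequence $\n$.
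\end{theorem}
For example, if $n_i=\floor{i^{\alpha}}$ with $\alpha>1$, then $\delta(\n)=1/2$. If $n_i=\floor{i(\log i)^{\alpha}}$ for large $i$, with any $\alpha>0$, then $\delta(\n)=0$. The transition takes place at
\begin{equation*}
n_i=\Bigl\lfloor i\exp\Bigl(\tfrac12\bigl(\sqrt{2\log\log\log i}+\gamma\bigr)\sqrt{\log i}\,\log\log i\Bigr)\Bigr\rfloor .
\end{equation*}
For this sequence $\tau_k=\sqrt{2\log k}+\gamma+o(1)$, whence $\kappa=-\gamma$ and $\delta(\n)=\frac12\Phi(\gamma)$ for every real $\gamma$.

\section*{Proof idea}
This section is heuristic, and the proof does not depend on it. Let $\Omega(a)$ be the number of prime factors of $a$, counted with multiplicity. Put $u=\log n$. For a random large integer, the number of prime factors below $2^n$ behaves like $u$ plus a Brownian motion at time $u$.

Suppose that the terms of $\n$ near $n$ are $d=\exp(\frac12 t\sqrt u\log u)$ apart. Suppose also that we put into $A$ the integers $b\in(2^{n_j-1},2^{n_j}]$ with $\Omega(b)\geq u+C\sqrt u$, which gives density $\frac12\Phi(-C)$. Consider a much larger integer $a$ with $u+C\sqrt u+r$ prime factors below $2^n$. To obtain a divisor $b$ of $a$ we may delete at most $r$ of these primes. If $r$ is about $\sqrt u$, there are roughly $\binom{u}{r}\approx\exp(\frac12 r\log u)$ ways to do so. Each lands in one of the intervals with probability about $1/d$. So $a$ should have such a divisor when $r>t\sqrt u$, that is, when the Brownian motion exceeds $(t+C)\sqrt u$. The series \eqref{series} is a test for whether this happens at arbitrarily large times.

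If the series converges, we discard the integers for which the barrier is crossed, and a first moment computation shows that few divisibility relations remain. If it diverges, a second moment computation shows that the multiples of $A$ take up a prescribed share of a probability space at each scale, however $A$ is chosen. Primitivity makes these shares nearly disjoint, and they do not fit.

Two of the devices used here come from Erd\H{o}s \cite{erdos}. One is to compare the number of prime factors of an integer with that of its divisors. The other is to attach disjoint sets of multiples to the elements of a primitive set. Lemma~\ref{lillem} is a standard step in the law of the iterated logarithm for prime factors (see \cite[Chapter 1]{ht}).

\section*{Proof of Theorem~\ref{mainthm}}
The letter $p$ always denotes a prime. Let $\xi_p$ be independent random variables with $\Pr[\xi_p=s]=(1-1/p)p^{-s}$ for $s\geq 0$, and put $X_y=\prod_{p\leq y}p^{\xi_p}$. By Mertens' theorems, $\sum_{p\leq y}1/p=\log\log y+O(1)$, and
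\begin{equation}\label{model}
\Pr[X_y=n]\asymp \frac{1}{n\log y}
\end{equation}
for every $n$ with no prime factor above $y$. Besides these and Chebyshev's bound $\pi(y)\ll y/\log y$, we use four classical facts, all of which can be found in \cite[Part III]{tenenbaum}.
\begin{itemize}
\item \emph{Tur\'an--Kubilius inequality.} Let $2\leq z\leq N$ and $E=\sum_{p\leq z}1/p$. All but $O(N/K^2)$ of the integers up to $N$ are divisible by at least $E-K\sqrt E$ primes $p\leq z$.
\item \emph{Erd\H{o}s--Kac theorem.} If $C_N\to C$, the number of $a\leq N$ with $\Omega(a)\geq \log\log N+C_N\sqrt{\log\log N}$ is $(\Phi(-C)+o(1))N$. Applying this also to $N/2$, we see that asymptotically half of these integers exceed $N/2$, and half are odd.
\item \emph{Kubilius model.} Let $a$ be uniform in $\{1,\dotsc,N\}$, and let $a_y$ be its largest divisor with no prime factor above $y$. If $\log N/\log y\to\infty$, the total variation distance between $a_y$ and $X_y$ tends to $0$.
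\item \emph{Mean value bound.} If $f$ is multiplicative and $0\leq f\leq 1$, then $\sum_{m\leq M}f(m)\ll M\exp\bigl(-\sum_{p\leq M}(1-f(p))/p\bigr)$, with an absolute constant.
\end{itemize}

The first two lemmas serve the construction. Let $S(u)$ be the sum of $\xi_p$ over $p\leq 2^{e^u}$.
\begin{lemma}\label{lillem}
Let $0<\eps<1$, let $k$ be large, and let $1\leq\lambda\leq k$. Then
\begin{equation*}
\Pr\bigl[S(u)>u+\lambda\sqrt u\text{ for some }u\in[e^k,e^{k+1}]\bigr]\ll_\eps \exp\bigl(-(\lambda-\eps)^2/2\bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Split $[e^k,e^{k+1}]$ into $\lceil\lambda/\eps\rceil$ intervals $[v,w]$ with $v/w\geq 1-\eps/\lambda$. Fix one of them, and let $\theta=\lambda\sqrt v/w$. Then $\theta\leq 1/4$ and $\theta^3w=O(1)$. Since $\log\E e^{\theta\xi_p}=(e^\theta-1)/p+O(1/p^2)$, we have $\log\E e^{\theta S(u)}=(e^\theta-1)u+O(1)$.

The process $W(u)=e^{\theta S(u)}/\E e^{\theta S(u)}$ is a nonnegative martingale of mean $1$. If $S(u)>u+\lambda\sqrt u$ for some $u\in[v,w]$, then
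\begin{equation*}
\log W(u)\geq\theta\lambda\sqrt v-(e^\theta-1-\theta)w-O(1)=\frac{\lambda^2v}{2w}-O(1)\geq\frac{\lambda^2-\eps\lambda}{2}-O(1).
\end{equation*}
By Doob's maximal inequality this has probability $O\bigl(e^{-(\lambda^2-\eps\lambda)/2}\bigr)$. The number of intervals is $O_\eps(e^{\eps\lambda/2})$, and the lemma follows.
\end{proof}

Let $\Omega_j(a)$ be the number of prime factors $p\leq 2^{n_j}$ of $a$, counted with multiplicity, and let $s_j=\min(t_j,\sqrt{\log u_j})$.
\begin{lemma}\label{prunelem}
Let $\eps,\eta>0$. If $j_0$ is large enough, then for every $i$ there are at most $\eta 2^{n_i}$ integers $a\leq 2^{n_i}$ that can be written as $a=bm$ with
\begin{equation*}
2^{n_j-1}<b\leq 2^{n_j}\quad\text{and}\quad \Omega_j(m)\leq (s_j-\eps)\sqrt{u_j}
\end{equation*}
for some $j_0\leq j<i$.
\end{lemma}
\begin{proof}
Fix $j$, and write $u=u_j$ and $M=2^{n_i-n_j+1}$, so that $m\leq M$. The mean value bound for $f(m)=u^{-\Omega_j(m)/2}$ gives
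\begin{equation*}
\sum_{m\leq M}f(m)\ll M\exp\Bigl(-(1-u^{-1/2})\sum_{p\leq\min(M,2^{n_j})}\frac1p\Bigr)\ll\frac{Me^{\sqrt u}}{\min(n_j,n_i-n_j)}.
\end{equation*}
If $j$ is large, every $m$ as in the lemma satisfies
\begin{equation*}
1/f(m)\leq\exp\bigl(\tfrac12(s_j-\eps)\sqrt u\log u\bigr)\leq\min(d_j,n_j)\,e^{-2\sqrt u}.
\end{equation*}
There are at most $2^{n_j}$ choices of $b$. Hence the number of integers $a$ is
\begin{equation*}
\ll 2^{n_i}\sum_{j_0\leq j<i}e^{-\sqrt{u_j}}\,\frac{\min(d_j,n_j)}{\min(n_j,n_i-n_j)}.
\end{equation*}

Consider first the terms with $n_j\leq n_i/2$, whose denominator is $n_j$. The sum of $\min(d_j,n_j)$ over $n_j\in[2^q,2^{q+1})$ is at most $3\cdot 2^q$. So these terms contribute at most a tail of the convergent series $3\sum_q e^{-\sqrt{q\log 2}}$. For the remaining terms we have $u_j\geq u_i-1$ and
\begin{equation*}
\sum_{j<i}\frac{d_j}{n_i-n_j}\leq\sum_{l=1}^{n_i}\frac1l\leq 1+u_i,
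\end{equation*}
so they contribute at most $(1+u_i)e^{-\sqrt{u_i-1}}$. Both contributions tend to $0$ as $j_0\to\infty$, uniformly in $i>j_0$.
\end{proof}

We turn to the upper bound. The next lemma says that a set which is thin along every line $\{qp : p\in\cP\}$ has many multiples.
\begin{lemma}\label{shadowlem}
Let $\cP$ be a finite set of primes exceeding $z$, and let $L=\sum_{p\in\cP}1/p$. Let $\ell$ and $r$ be positive integers with $2r(\ell+r)\leq zL$. Let $B$ be a finite set of positive integers, each divisible by at most $\ell$ primes of $\cP$, such that
\begin{equation}\label{thin}
\sum_{p\in\cP,\ qp\in B}\frac1p\leq\alpha L\qquad\text{for every rational }q>0.
\end{equation}
Let $\cN$ be the set of all numbers $am$, where $a\in B$ and $m$ is a product of $r$ distinct primes of $\cP$ not dividing $a$. Then
\begin{equation*}
\sum_{n\in\cN}\frac1n\geq\fr{L^r/r!}{4\bigl(1+\alpha\binom{\ell+r}{r}\bigr)}\sum_{a\in B}\frac1a.
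\end{equation*}
\end{lemma}
\begin{proof}
Let $R(n)$ be the number of representations $n=am$ of this kind, and let $T=(L^r/r!)\sum_{a\in B}1/a$. Choosing the primes of $m$ one at a time, we obtain
\begin{equation*}
\sum_n\frac{R(n)}{n}\geq\frac1{r!}\Bigl(L-\frac{\ell+r}{z}\Bigr)^r\sum_{a\in B}\frac1a\geq\frac T2.
\end{equation*}

Suppose that $am=a'm'$ are two different representations. Put $g=m/\gcd(m,m')$ and $g'=m'/\gcd(m,m')$. Each of $g$ and $g'$ is a product of $j$ distinct primes of $\cP$, for the same $j\geq 1$. Furthermore, $g'\mid a$ and $a'=ag/g'$. Given $a$ and $j$, there are at most $\binom{\ell}{j}$ choices of $g'$. Given also $g'$, we apply \eqref{thin} to the last prime in an ordering of the prime factors of $g$. It shows that the sum of $1/g$ over all $g$ with $ag/g'\in B$ is at most $\alpha L^j/j!$. The sum of the reciprocals of all possible values of $\gcd(m,m')$ is at most $L^{r-j}/(r-j)!$. Therefore
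\begin{equation*}
\sum_n\frac{R(n)^2}{n}\leq T\Bigl(1+\alpha\sum_{j\geq1}\binom{\ell}{j}\binom rj\Bigr)\leq T\Bigl(1+\alpha\binom{\ell+r}{r}\Bigr).
\end{equation*}
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

The following lemma is the main step. It finds, at each scale, the share of the probability space that is taken up by the multiples of $A$.
\begin{lemma}\label{mainlem}
Let $\n$ be regular, let $C$ be real, and let $A$ be a primitive set with
\begin{equation*}
\liminf_{i\to\infty}A(2^{n_i})/2^{n_i}>\tfrac12\Phi(-C).
\end{equation*}
There is a constant $K_0>0$ such that the following holds for every $0<\eps<1/2$. Put $\lambda_k=\max(\tau_k,\abs{C}+1)+\eps$. For all sufficiently large $k$ with $\tau_k\leq\sqrt k$, there are events $H_k$, determined by the variables $\xi_p$, such that
\begin{enumerate}
\item[(a)] $\Pr[H_k]\gg\exp\bigl(-(\lambda_k+C+K_0\eps)^2/2\bigr)$,
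\item[(b)] $H_l$ and $H_k$ are disjoint whenever $k-l\geq 1+\log(\lambda_k/\eps^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof the implied constants may depend on $\n$, $C$ and $A$, but not on $\eps$ or $k$. We assume that $k$ is large in terms of $\eps$ as well.

We begin by finding many elements of $A$ with few prime factors. Let $N=2^{n_j}$, and consider the elements $a\leq N$ of $A$ with $\Omega(a)>u_j+C\sqrt{u_j}$. With $o(N)$ exceptions, the exponent of $2$ in $a$ is at most $u_j^{1/4}$. The odd parts of these elements are distinct. So the Erd\H{o}s--Kac theorem for odd integers bounds their number by $(\frac12\Phi(-C)+o(1))N$. Hence there are constants $c,h>0$ such that, for all large $j$, at least $2c\cdot 2^{n_j}$ elements $a\in A$ satisfy
\begin{equation}\label{few}
2^{n_j-h}<a\leq 2^{n_j}\qquad\text{and}\qquad\Omega(a)\leq u_j+C\sqrt{u_j}.
\end{equation}

Let $i$ attain the minimum in the definition of $\tau_k$. Write $x=n_i$, $u=\log x$ and $\lambda=\lambda_k$, so that $1\leq\lambda\ll\sqrt{\log u}$. Set
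\begin{equation*}
\Delta=\exp\bigl(\tfrac12\lambda\sqrt u\log u\bigr),\qquad Z=Z_k=2^{x},\qquad z=z_k=2^{x^{\eps^2/\lambda}}.
\end{equation*}
Then $h\leq\Delta\leq\log_2z<x/2-h$, where $\log_2$ is the binary logarithm. Let $\cP$ be the set of primes in $(z,Z]$. We have
\begin{equation*}
E:=\sum_{p\leq z}\frac1p=\frac{\eps^2u}{\lambda}+O(1),\qquad L:=\sum_{p\in\cP}\frac1p=u-E+O(1).
\end{equation*}
By regularity, $d_j\leq\Delta$ for all $j\leq i$. Starting from $n_i$, repeatedly pass to the largest term of $\n$ that is smaller by at least $\Delta$. Each step has length less than $2\Delta$. This yields a set $J$ of at least $x/(4\Delta)$ indices such that the terms $n_j$ with $j\in J$ lie in $[x/2,x]$ and differ pairwise by at least $\Delta$.

Let $j\in J$, so that $u_j=u+O(1)$. By the Tur\'an--Kubilius inequality, all but $c\,2^{n_j}$ of the elements in \eqref{few} are divisible by at least $E-O(\eps\sqrt u)$ primes $p\leq z$. Each of these elements is thus divisible by at most $\ell$ primes of $\cP$, for an integer
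\begin{equation*}
\ell=L+(C+O(\eps))\sqrt u
\end{equation*}
that does not depend on $j$. Let $B\subset A$ consist of these elements, for all $j\in J$. The intervals in \eqref{few} are disjoint for different $j\in J$, and so
\begin{equation}\label{massB}
\sum_{a\in B}\frac1a\geq c\abs{J}\gg\frac x\Delta.
\end{equation}

Next we verify \eqref{thin}. Fix $q$. The primes $p\in\cP$ with $qp\in B$ lie in intervals $(2^{v-h},2^v]$, where the numbers $v=n_j-\log_2q$ differ pairwise by at least $\Delta$. An interval that meets $\cP$ has $\Delta\leq v\leq 2x$. By Chebyshev's bound, the reciprocals of the primes in it sum to $O(1/v)$. The left side of \eqref{thin} is therefore
\begin{equation*}
\ll\sum_{1\leq s\leq 2x}\frac1{s\Delta}\ll\frac u\Delta\ll\frac L\Delta,
\end{equation*}
and \eqref{thin} holds with $\alpha=O(1/\Delta)$.

Let $r=\lceil(\lambda+\eps)\sqrt u\,\rceil$. Clearly $2r(\ell+r)\leq zL$. Since $\lambda\log(2\lambda)=o(\log u)$, we also have
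\begin{equation*}
\log\binom{\ell+r}{r}\geq r\log\frac\ell r\geq(\lambda+\eps)\sqrt u\,\Bigl(\frac{\log u}{2}-O(\log 2\lambda)\Bigr)\geq\log\Delta.
\end{equation*}
Consequently $1+\alpha\binom{\ell+r}{r}\ll\binom{\ell+r}{r}/\Delta$. Let $\cN$ be as in Lemma~\ref{shadowlem}, and let $H_k$ be the event that $X_Z\in\cN$. No element of $\cN$ has a prime factor above $Z$. From \eqref{model}, \eqref{massB} and Lemma~\ref{shadowlem} we get
\begin{equation*}
\Pr[H_k]\gg\frac1x\sum_{n\in\cN}\frac1n\gg\frac{L^r/r!}{\binom{\ell+r}{r}}=\prod_{s=1}^r\frac{L}{\ell+s}\geq\exp\Bigl(-\frac{r(\ell-L)}{L}-\frac{r(r+1)}{2L}\Bigr).
\end{equation*}
Put $\rho=r/\sqrt L$ and $\beta=(\ell-L)/\sqrt L$. The last expression is
\begin{equation*}
\gg\exp(-\rho\beta-\rho^2/2)\geq\exp\bigl(-(\rho+\beta)^2/2\bigr).
\end{equation*}
As $\sqrt{u/L}=1+O(\eps^2/\lambda)$, we have $\rho=\lambda+O(\eps)$ and $\beta=C+O(\eps)$. Since $\lambda+C>0$, this proves (a).

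If $k-l\geq1+\log(\lambda_k/\eps^2)$, then $e^{l+1}\leq\eps^2e^k/\lambda_k$, which implies $Z_l\leq z_k$. Suppose that both $H_l$ and $H_k$ occur. By $H_l$, some $a'\in A$ with $a'\leq Z_l$ divides $X_{Z_l}$, and hence divides $X_{z_k}$. By $H_k$, we have $X_{Z_k}=am$, where $a\in A$, $a>2^{x/2-h}>z_k$, and all prime factors of $m$ exceed $z_k$. Thus $X_{z_k}$ divides $a$. So $a'$ is a proper divisor of $a$, contrary to primitivity. This proves (b).
\end{proof}

It remains to put the lemmas together.
\begin{proof}[Proof of Theorem~\ref{mainthm}]
We first prove the upper bound for regular $\n$. If $\kappa=-\infty$, it is the trivial bound $\delta(\n)\leq 1/2$. Suppose that $\kappa>-\infty$ and $\delta(\n)>\frac12\Phi(-\kappa)$. Then Lemma~\ref{mainlem} applies to some real $C<\kappa$ and some $A$. Choose $0<\eps<1/2$ so that $C+(K_0+2)\eps<\kappa$.

Fix the values of all $\xi_p$, and let $k_1<k_2<\dotsb$ be the indices of the events $H_k$ that occur. By (b),
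\begin{equation*}
s-1\leq k_s-k_1<1+\log(\lambda_{k_s}/\eps^2)
\end{equation*}
for every $s$. Hence $\sum_s1/\lambda_{k_s}\leq\eps^{-2}\sum_{s\geq1}e^{2-s}<5/\eps^2$. Taking expectations, we find that $\sum_k\Pr[H_k]/\lambda_k$ converges. From (a) and $1/\lambda_k\gg_\eps e^{-\eps\lambda_k}$ it follows that
\begin{equation*}
\sum_{k:\ \tau_k\leq\sqrt k}\exp\bigl(-(\lambda_k+C+(K_0+1)\eps)^2/2\bigr)<\infty.
\end{equation*}
In particular, $\lambda_k=\tau_k+\eps$ for all but finitely many of these $k$. The terms of \eqref{series} with $\tau_k>\sqrt k$ always have a finite sum. So \eqref{series} converges with $C+(K_0+2)\eps$ in place of $C$, which contradicts the definition of $\kappa$.

For the lower bound, let $\n$ be arbitrary. We may assume that $\kappa<\infty$. Fix a real $C>\kappa$ and small $\eps,\eta>0$. Let $\sigma_k=\min(\tau_k,\sqrt k)$. The series \eqref{series} still converges with $\sigma_k$ in place of $\tau_k$, and $s_j\geq\sigma_k$ whenever $e^k\leq u_j<e^{k+1}$. Apply Lemma~\ref{lillem} with $\lambda=\sigma_k+C+\eps$, and sum over large $k$. For all large $j_0$ this gives
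\begin{equation}\label{barrier}
\Pr\bigl[S(u_j)>u_j+(s_j+C+\eps)\sqrt{u_j}\text{ for some }j\geq j_0\bigr]\leq\eta.
\end{equation}
Fix such a $j_0$ for which Lemma~\ref{prunelem} holds too. For $i\geq j_0$ define
\begin{align*}
T_i&=\bigl\{a : 2^{n_i-1}<a\leq2^{n_i},\ \Omega(a)\geq u_i+(C+3\eps)\sqrt{u_i}\bigr\},\\
B_i&=\bigl\{a\in T_i : \Omega_j(a)\leq u_j+(s_j+C+2\eps)\sqrt{u_j}\text{ for all }j_0\leq j<i\bigr\},\\
A_i&=\bigl\{a\in B_i : a\text{ has no divisor in }T_j\text{ for any }j_0\leq j<i\bigr\}.
\end{align*}
The set $A=\bigcup_iA_i$ is primitive.

Write $N=2^{n_i}$. By the Erd\H{o}s--Kac theorem, $\abs{T_i}=(\frac12\Phi(-C-3\eps)+o(1))N$. To bound $\abs{T_i\setminus B_i}$, let $w=u_i^{1/4}$ and $y=N^{1/w}$. If $2^{n_j}\leq y$, then $\Omega_j(a)=\Omega_j(a_y)$. Otherwise $u_j>u_i-\log w$, and for large $i$ every $a\leq N$ satisfies
\begin{equation*}
\Omega_j(a)\leq\Omega_j(a_y)+w\leq\Omega_j(a_y)+\eps\sqrt{u_j}.
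\end{equation*}
Since $\Omega_j(X_y)\leq S(u_j)$, the Kubilius model and \eqref{barrier} give $\abs{T_i\setminus B_i}\leq(\eta+o(1))N$.

If $a\in B_i\setminus A_i$, then $a=bm$ with $b\in T_j$ for some $j_0\leq j<i$, and
\begin{equation*}
\Omega_j(m)=\Omega_j(a)-\Omega(b)\leq(s_j-\eps)\sqrt{u_j}.
\end{equation*}
By Lemma~\ref{prunelem} there are at most $\eta N$ such $a$. Thus $\abs{T_i\setminus A_i}\leq(2\eta+o(1))N$, and
\begin{equation*}
\delta(\n)\geq\tfrac12\Phi(-C-3\eps)-2\eta.
\end{equation*}
Letting $\eps,\eta\to0$ and $C\to\kappa$, we obtain $\delta(\n)\geq\frac12\Phi(-\kappa)$.

Finally we deduce the criterion. If $\n$ is regular and \eqref{series} diverges for every $C$, then $\delta(\n)=0$, and the required set does not exist. If the series converges for some $C$, run the construction with $\eta<\Phi(-C-3\eps)/10$. Asymptotically half of the elements of $T_i$ are odd, so $A_i$ contains $\gg 2^{n_i}$ odd integers for large $i$. The odd elements of $A$, together with the number $2$, form a primitive set that has $\gg 2^{n_i}$ elements up to $2^{n_i}$ for every $i$.
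\end{proof}

\section*{Concluding remarks}
Let $b_1<b_2<\dotsb$ list the integers in the intervals $(2^{n_i-1},2^{n_i}]$, where $n_i=\floor{i(\log i)^2}$ and $i\geq3$. This sequence satisfies the necessary conditions of both \cite{erdos} and \cite{ess}. Nevertheless, there is no primitive sequence with $a_m\ll b_m$. Indeed, such a sequence would show that $\delta$ is positive for a translate of $\n$, whereas Theorem~\ref{mainthm} gives $\delta=0$.

We have not solved the problem for irregular sequences. For them the convergence of \eqref{series} is sufficient but not necessary: the sequence of all numbers $m^2$ and $m^2+1$ has $\tau_k=0$ for every $k$, yet $\delta\geq1/4$ by comparison with the squares. The proof does give a necessary condition for all sequences. Regularity was used only to bound the earlier gaps in Lemma~\ref{mainlem}, so $\delta(\n)\leq\frac12\Phi(-\kappa')$ always, where $\kappa'$ is defined with $\max_{j\leq i}d_j$ in place of $d_i$. An explicit criterion for every sequence would have to measure how the terms cluster at all scales simultaneously.

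\begin{thebibliography}{99}
\bibitem{aks} R.~Ahlswede, L.~H. Khachatrian and A.~S\'ark\"ozy. On the counting function of primitive sets of integers. \emph{J. Number Theory} 79 (1999), 330--344.
\bibitem{behrend} F.~Behrend. On sequences of numbers not divisible one by another. \emph{J. London Math. Soc.} 10 (1935), 42--44.
\bibitem{besicovitch} A.~S. Besicovitch. On the density of certain sequences of integers. \emph{Math. Ann.} 110 (1935), 336--341.
\bibitem{bloom} T.~F. Bloom. Erd\H{o}s problems. \texttt{www.erdosproblems.com}.
\bibitem{erdos} P.~Erd\H{o}s. Note on sequences of integers no one of which is divisible by any other. \emph{J. London Math. Soc.} 10 (1935), 126--128.
\bibitem{ess} P.~Erd\H{o}s, A.~S\'ark\"ozy and E.~Szemer\'edi. On a theorem of Behrend. \emph{J. Austral. Math. Soc.} 7 (1967), 9--16.
\bibitem{ford} K.~Ford. The distribution of integers with a divisor in a given interval. \emph{Ann. of Math.} 168 (2008), 367--433.
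\bibitem{ht} R.~R. Hall and G.~Tenenbaum. \emph{Divisors}. Cambridge University Press, 1988.
\bibitem{mp} G.~Martin and C.~Pomerance. Primitive sets with large counting functions. \emph{Publ. Math. Debrecen} 79 (2011), 521--530.
\bibitem{tenenbaum} G.~Tenenbaum. \emph{Introduction to Analytic and Probabilistic Number Theory}, third edition. American Mathematical Society, 2015.
\end{thebibliography}

\end{document}
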